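\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{\Large\sf Sharp upper tails of super-Brownian motion and ODE type blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the upper tail of the local mass $Z=\langle X_T,\varphi\rangle$ of super-Brownian motion in $\R^d$. Its exponential moments explode when a solution of $u_t=\Delta u+u^2$ blows up. For the density in dimension one, a two-term expansion of the tail was obtained by Hong (2026). We show that, for $d\leq5$ and without any symmetry, the L\'evy density of $Z$ is asymptotically an explicit integral over the final blowup profile. For the mass of a ball this gives $\PP(Z>z)$ up to a factor $1+o(1)$. The prefactor is a multiple of $(z^{-1}\log z)^{d/2}$ if $d\geq3$. The result for balls extends to $d\geq6$ under a transversality condition.
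\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec_1}
Let $X_t$ be super-Brownian motion in $\R^d$ with initial measure $g(x)dx$. We fix a time $T>0$ and a compactly supported $\varphi\geq0$, and ask for the probability that $Z=\langle X_T,\varphi\rangle$ is very large. The law of $Z$ is determined by the quadratic heat equation
\begin{equation}
\label{eq_heat}
\begin{cases}
u_t=\Delta u+u^2 & \text{in } \R^d\times(0,T_{\max}(\theta)),\\
u|_{t=0}=\theta\varphi,
\end{cases}
\end{equation}
through the formula
\begin{equation}
\label{eq_Psi}
\Psi(\theta):=\log\E e^{\theta Z}=\int_{\R^d}g(x)u(x,T;\theta)dx.
\end{equation}
For $\theta\leq0$ this is the definition of the process (see \cite{Perkins}), with generator $\Delta$ and branching mechanism $\lambda^2$. For large $\theta>0$ the solution blows up before time $T$, and \eqref{eq_Psi} breaks down at a threshold $\theta_*$. If $\varphi\equiv1$, then
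\[
u=\frac{\theta}{1-\theta t}\qquad(\text{ODE type}),
\]
and the mass of a surviving family is exponentially distributed with rate $\theta_*=1/T$. For a compactly supported $\varphi$ there is no explicit solution.

Equations of this kind have long been used for the large deviations of $X_t$ (see Fleischmann-Kaj \cite{FK}, Fleischmann-G\"artner-Kaj \cite{FGK} and Lee-Remillard \cite{LR}). The tail at a fixed time has been studied for $d=1$ and $\varphi=\delta_0$, where $Z$ is the density of $X_T$ at the origin.
\begin{enumerate}[(rI)]
\item Hu-Wang-Xia-Zheng \cite{HWXZ} bounded $z^{-1}\log\PP(Z>z)$ from above and below by two negative constants.
\item For constant $g$, Hong \cite{Hong} identified the exact exponential rate and obtained a two-term expansion of the tail. He used the growth of the cumulants and the L\'evy structure of $Z$.
\end{enumerate}
These results leave open the behavior beyond the exponential order for $d\geq2$, even for the mass of a ball. They also do not treat nonsymmetric $\varphi$. We address both questions. In the simplest case our answer reads as follows.

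\begin{thm}
\label{thm_1}
Let $d\leq5$, $T>0$ and $g\equiv1$, and let $B$ be a ball. There exist $\theta_*,c>0$ such that, as $z\to\infty$,
\[
e^{\theta_*z}\,\PP(X_T(B)>z)=
\begin{cases}
\exp\bigl((c+o(1))(z\log z)^{1/3}\bigr) & \text{\rm if } d=1,\\
\exp\bigl((4\pi+o(1))(\log z)^2\bigr) & \text{\rm if } d=2,\\
(c+o(1))(z^{-1}\log z)^{d/2} & \text{\rm if } d=3,4,5.
\end{cases}
\]
\end{thm}
Section \ref{sec_2} contains the complete results. Theorem \ref{thm_2} deals with arbitrary $\varphi$. Theorem \ref{thm_3} gives the constants, the asymptotic equivalents for $d=1,2$, and the extension to $d\geq6$.

\section{Notations and Main results}
\label{sec_2}
We always assume the following.
\begin{enumerate}[({a}1)]
\item $\varphi\geq0$ is nonzero and has compact support. It is a bounded measurable function, or $d=1$ and it is a finite measure. In the latter case, $Z$ is the integral of the continuous density of $X_T$ against $\varphi$.
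\item $g$ is bounded, continuous and positive.
\end{enumerate}
We call $\varphi$ \emph{radially nonincreasing} if it is a nonincreasing function of $|x|$, or if $d=1$ and $\varphi=\delta_0$. Put
\[
\theta_*(t)=\inf\{\theta>0;\ T_{\max}(\theta)\leq t\},
\qquad
\theta_*=\theta_*(T).
\]
We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ stays between two positive constants.

The cluster decomposition of $X_T$ (see \cite{Perkins}) gives $Z=\sum_iZ_i$. Here $Z_i>0$ is the contribution of the family whose ancestor is at $x_i$ at time $0$. The points $(x_i,Z_i)$ form a Poisson process with intensity $g(x)dx\,\nu_x(dz)$, where
\begin{equation}
\label{eq_nu}
\int_0^\infty(e^{\theta z}-1)\nu_x(dz)=u(x,T;\theta)
\qquad\text{for }\theta\leq0.
\end{equation}
Thus $\nu=\int g(x)\nu_x\,dx$ is the L\'evy measure of $Z$.

\begin{thm}
\label{thm_2}
Assume {\rm(a1) - (a2)}. Then $\nu(dz)=f(z)dz$ with a completely monotone function $f$. Assume in addition one of the following.
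\begin{enumerate}[\rm({b}1)]
\item $d\leq5$.
\item $d\geq6$, $\varphi$ is radially nonincreasing, and
$\displaystyle\liminf_{t\uparrow T}\frac{\theta_*(t)-\theta_*}{T-t}>0$.
\end{enumerate}
Then $T_{\max}(\theta_*)=T$, and the following hold.
\begin{enumerate}[\rm(i)]
\item The limits
\[
U(x)=\lim_{t\uparrow T}u(x,t;\theta_*)\in(0,\infty],
\qquad
q(x)=\lim_{t\uparrow T}\frac{u^2}{\pa_\theta u}(x,t;\theta_*)\in(0,\infty)
\]
exist and are continuous on $\R^d$. The sets $S=\{U=\infty\}$ and $\Omega=\{U\geq1\}$ are nonempty and compact.
\item Put
\[
I(z)=\int_\Omega g(x)q(x)\exp\Bigl(-\frac{q(x)}{U(x)}z\Bigr)dx.
\]
For any $\eta\in(0,1)$ and all sufficiently large $z$,
\begin{equation}
\label{eq_main}
(1-\eta)I((1+\eta)z)\leq e^{\theta_*z}f(z)\leq(1+\eta)I((1-\eta)z).
\end{equation}
Moreover $I(z)\geq cz^{-d/2}$ for some $c>0$ and all large $z$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm_3}
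Assume {\rm(a1) - (a2)} and one of {\rm(b1) - (b2)}. Let $\varphi$ be radially nonincreasing, and put $q_0=q(0)$, $g_0=g(0)$. Then, as $z\to\infty$,
\begin{equation}
\label{eq_f}
f(z)\sim g_0q_0\Bigl(\frac{8\pi\log z}{q_0z}\Bigr)^{d/2}e^{-\theta_*z}.
\end{equation}
\begin{enumerate}[\rm(i)]
\item If $d\geq3$, then $\E e^{\theta_*Z}<\infty$ and
\begin{equation}
\label{eq_jump}
\PP(Z>z)\sim\theta_*^{-1}\,\E[e^{\theta_*Z}]\,f(z).
\end{equation}
Let $x^*$ be the ancestor of the largest $Z_i$. Conditionally on $Z>z$, the variable $Z-\max_iZ_i$ is tight, and $(\frac{q_0z}{4\log z})^{1/2}x^*$ converges in law to a standard Gaussian vector.
\item If $d\leq2$, then for large $z$ there is a unique $\theta_z<\theta_*$ with $\Psi'(\theta_z)=z$, and
\begin{equation}
\label{eq_saddle}
\PP(Z>z)\sim\frac{e^{\Psi(\theta_z)-\theta_zz}}{\theta_*\sqrt{2\pi\Psi''(\theta_z)}}.
\end{equation}
In particular,
\begin{equation}
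\label{eq_two}
\log\PP(Z>z)+\theta_*z\sim
\begin{cases}
(36\pi^2g_0^2q_0\,z\log z)^{1/3} & \text{\rm if } d=1,\\
4\pi g_0(\log z)^2 & \text{\rm if } d=2.
\end{cases}
\end{equation}
\item If $d=1$, then \eqref{eq_saddle} holds for every $\varphi$ satisfying {\rm(a1)}. In this case $e^{\theta_*z}f(z)$ is asymptotic to a positive multiple of $(z^{-1}\log z)^{1/2}$, or of $z^{-1/m}$ with an even integer $m\geq4$.
\end{enumerate}
\end{thm}

\begin{rem}
\rm
We comment on the scope of these results.
\begin{enumerate}[(f1)]
\item For $d=1$, $\varphi=\delta_0$ and constant $g$, the two-term expansion and the underlying cumulant asymptotics are due to Hong \cite{Hong}. We claim no novelty for \eqref{eq_f} or \eqref{eq_two} in that case.
\item The inequality in (b2) holds at $T=T_{\max}(\theta)$ for almost every $\theta$ with $T_{\max}(\theta)<\infty$ (Lemma \ref{lem_generic}). This should be compared with the generic type I theorem of Matano-Merle \cite{MM}. We do not treat the remaining $T$, or nonradial $\varphi$, when $d\geq6$.
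\item For general $\varphi$ and $2\leq d\leq5$, our sharp result concerns the L\'evy density. Since $\PP(Z>z)\geq1-e^{-\nu((z,\infty))}$, it implies $\log\PP(Z>z)\sim-\theta_*z$.
\item We have $\Psi'(\theta_*-)=\int_0^\infty ze^{\theta_*z}f(z)dz$. Hence $\Psi$ is steep for every $\varphi$ if $d\leq4$. It is not steep for radially nonincreasing $\varphi$ if $d=5$.
\end{enumerate}
\end{rem}

\begin{rem}
\rm
The proof does not require the solution for complex $\theta$. We first show that $u(x,t;\theta)$ is the Stieltjes transform in $\theta$ of a positive measure $\sigma_{x,t}$, and that the density of $\nu_x$ is the Laplace transform of $\sigma_{x,T}$. Near an ODE type blowup point, the only growing effect of a change of $\theta$ is a shift of the blowup time. We therefore expect
\[
u(x,T;\theta)\approx\frac{q(x)}{\theta_*+q(x)/U(x)-\theta}.
\]
In other words, $\sigma_{x,T}$ should be close to an atom of mass $q$ at $\theta_*+q/U$. We prove this by a variance estimate (Proposition \ref{pro_atom}). The main difficulty is the integration in $x$, because no doubling property of the level sets of $U$ is available for general $\varphi$. We handle it with a barrier that controls $\pa_\theta^ku$ uniformly in $k$, with a sharp constant (Proposition \ref{pro_barrier}).
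\end{rem}

\section{Preliminary}
\label{sec_3}
We use the following standard properties of \eqref{eq_heat} (see \cite{QS}).
\begin{itemize}
\item $T_{\max}$ is nonincreasing and lower semicontinuous. It is infinite for $\theta\leq0$ and tends to $0$ as $\theta\to\infty$. Hence $0<\theta_*(t)<\infty$, and $T_{\max}(\theta)>t$ if and only if $\theta<\theta_*(t)$.
\item For $t$ in a compact subset of $(0,T_{\max}(\theta))$, the solution and its derivatives are bounded and have Gaussian decay in $x$.
\item $u(x,t;\theta)$ is real analytic in $\theta\in(-\infty,\theta_*(t))$.
\end{itemize}
Put $v_k=\frac1{k!}\pa_\theta^ku$ and $L=\pa_t-\Delta-2u$. Then
\begin{equation}
\label{eq_vk}
Lv_1=0,\qquad Lv_k=\sum_{i=1}^{k-1}v_iv_{k-i},\qquad L(u^2)=-2|\nabla u|^2.
\end{equation}

\subsection{A representation formula}
\begin{lem}
\label{lem_rep}
For $x\in\R^d$ and $t>0$, there is a positive measure $\sigma_{x,t}$ on $[\theta_*(t),\infty)$ such that, for $\theta<\theta_*(t)$ and $k\geq1$,
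\begin{equation}
\label{eq_rep}
u(x,t;\theta)=\int\frac{\theta\,\sigma_{x,t}(d\ell)}{\ell(\ell-\theta)},
\qquad
v_k(x,t;\theta)=\int\frac{\sigma_{x,t}(d\ell)}{(\ell-\theta)^{k+1}}.
\end{equation}
This measure is vaguely continuous in $(x,t)$, and $\nu_x$ has the density $\int e^{-\ell z}\sigma_{x,T}(d\ell)$.
\end{lem}
\begin{proof}
A complete Bernstein function is a function of $\lambda>0$ of the form
\[
a+b\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+\ell}\,m(d\ell)
\qquad(a,b\geq0,\ m\geq0).
\]
These functions form a convex cone, which is closed under composition and pointwise limits (Chapters 6 - 7 in \cite{SSV}). We claim that $F(\lambda)=-u(x,t;-\lambda)$ belongs to it.

Suppose first that $\varphi$ is smooth with bounded derivatives. Put $J_s(y)=y/(1+sy)$, which is the flow of $y'=-y^2$. Both $J_s$ and $e^{s\Delta}$ are contractions in the supremum norm on nonnegative functions. Their composition approximates the flow of $y_t=\Delta y-y^2$ with error $O(s^2)$. Hence
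\[
F(\lambda)=\lim_{n\to\infty}\bigl(J_{t/n}\circ e^{(t/n)\Delta}\bigr)^n(\lambda\varphi)(x).
\]
Since $J_s$ is a complete Bernstein function and $e^{s\Delta}$ is an average, the claim follows. For general $\varphi$, we replace it by $e^{\delta\Delta}\varphi$ and let $\delta\downarrow0$.

We have $F(\lambda)\leq\min\{1/t,\lambda e^{t\Delta}\varphi(x)\}$, so $a=b=0$. With $\sigma_{x,t}=\ell\,m$ we get \eqref{eq_rep} for $\theta<0$. The left hand side is real analytic on $(-\infty,\theta_*(t))$. By the Stieltjes inversion formula, $\sigma_{x,t}$ has no mass in this interval, and \eqref{eq_rep} holds there. Vague continuity follows from the continuity of $u$ and the uniqueness of the representation. The last assertion follows from \eqref{eq_nu} and $\int_0^\infty(e^{\theta z}-1)e^{-\ell z}dz=\frac{\theta}{\ell(\ell-\theta)}$.
\end{proof}

The next estimate is of the type introduced by Friedman-McLeod \cite{FM}.
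\begin{lem}
\label{lem_FM}
Let $\theta>0$ and $0<t_1\leq t<T_{\max}(\theta)$. Then
$u(x,t)^2\leq\theta\|u(t_1)\|_\infty v_1(x,t)$.
\end{lem}
\begin{proof}
Formula \eqref{eq_rep} gives $u\leq\theta v_1$, so the inequality holds at $t=t_1$. It persists by \eqref{eq_vk} and the maximum principle.
\end{proof}

\subsection{Known results}
In Lemma \ref{lem_MZ} - Lemma \ref{lem_HV}, $u>0$ is a solution of $u_t=\Delta u+u^2$ in $\R^d$ that blows up at time $T$. Its initial data are smooth, with rapidly decreasing derivatives.

\begin{lem}[Merle-Zaag, Theorem 1.7 in \cite{MZ}]
\label{lem_MZ}
Let $d\leq5$. For any $\eta>0$ there exists $C_\eta$ such that $|\Delta u|\leq\eta u^2+C_\eta$ in $\R^d\times[0,T)$.
\end{lem}

\begin{lem}[\cite{Souplet}, Theorem 2.1 and Remark 3.2 in \cite{CS}]
\label{lem_radial}
Let $u$ be radially nonincreasing. If $d\geq6$, assume that $(T-t)u(y\sqrt{T-t},t)\to1$ locally uniformly in $y$ as $t\uparrow T$. Then
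\[
u(x,t)\sim\Bigl(T-t+\frac{|x|^2}{16|\log|x||}\Bigr)^{-1}
\qquad\text{\rm as }(x,t)\to(0,T).
\]
\end{lem}

\begin{lem}[Herrero-Vel\'azquez \cite{HV}]
\label{lem_HV}
Let $d=1$. The blowup set is discrete. Near a blowup point $a$, either $u(x,T)\sim16|\log|x-a||/|x-a|^2$, or $u(x,T)\sim C|x-a|^{-m}$ for some $C>0$ and some even integer $m\geq4$.
\end{lem}

\begin{lem}[\cite{Cline,Pakes,Watanabe}]
\label{lem_ID}
Let $Z\geq0$ be infinitely divisible with L\'evy measure $\nu$, and let $\gamma>0$. If $e^{\gamma z}\nu((z,\infty))$ is regularly varying with index less than $-1$, then $\E e^{\gamma Z}<\infty$ and $\PP(Z>z)\sim\E[e^{\gamma Z}]\,\nu((z,\infty))$.
\end{lem}

\section{Key estimates for the threshold solution}
\label{sec_4}
We assume (b1) or (b2). Unless $\theta$ is displayed, $u$, $v_k$ and $L$ are taken at $\theta=\theta_*$. The assumption is used only through the following two facts, which are proved in Appendix \ref{app_A} and Appendix \ref{app_B}.
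\begin{enumerate}[(s1)]
\item $T_{\max}(\theta_*)=T$.
\item If $t_j\uparrow T_{\max}(\theta_*)$ and $M_j=u(x_j,t_j)\to\infty$, then
\begin{equation}
\label{eq_flat}
w_j(y,\tau):=\frac1{M_j}u\Bigl(x_j+\frac y{\sqrt{M_j}},t_j+\frac\tau{M_j}\Bigr)\to\frac1{1-\tau}
\end{equation}
in $C^\infty_{\rm loc}(\R^d\times(-\infty,0])$.
\end{enumerate}
We put $t_0=\frac34T$.

\begin{lem}
\label{lem_basic}
The following hold in $\R^d\times[t_0,T)$.
\begin{enumerate}[\rm(i)]
\item For any $\eta>0$ there exists $C_\eta$ such that
\begin{gather*}
|u_t-u^2|\leq\eta u^2+C_\eta,\qquad
|\nabla u|\leq\eta u^{3/2}+C_\eta,\\
|\nabla u_t|\leq\eta u^{5/2}+C_\eta.
\end{gather*}
\item If $LH=0$ and $|H|\leq K(1+u^2)$ for $t\geq\frac T2$, then $|\nabla H|\leq CK(1+u)^{5/2}$.
\item $u\leq C/(T-t)$. Moreover $u$ extends to a continuous map $\R^d\times[t_0,T]\to(0,\infty]$, which tends to $0$ uniformly as $|x|\to\infty$. The sets $S$ and $\Omega$ are nonempty and compact.
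\end{enumerate}
\end{lem}
\begin{proof}
By (s2), there exists $M\geq4/T$ such that $u_t\geq\frac12u^2$ and $|\nabla u|\leq u^{3/2}$ whenever $u\geq M$ and $t\geq\frac T2$. This gives $u\leq C/(T-t)$. It also shows that $\omega=\min\{u^{-1/2},M^{-1/2}\}$ is $1$-Lipschitz in $x$ and nonincreasing in $t$. Hence, with $\omega_0=\omega(x,t)$,
\[
u(y,s)\leq4\omega_0^{-2}
\qquad\text{for }|y-x|\leq\tfrac12\omega_0,\quad t-\omega_0^2\leq s\leq t.
\]
Interior estimates on this cylinder yield (ii). They also yield (i) with a fixed constant in place of $\eta$. Where $u$ is large, (s2) improves this constant to $\eta$.

By (i), $|\pa_t\arctan u|\leq C$. Therefore $\arctan u(\cdot,t)$ converges uniformly as $t\uparrow T$. The limit vanishes at infinity and has supremum $\frac\pi2$. It is positive because $u\geq\theta_*e^{t\Delta}\varphi$. This proves (iii).
\end{proof}

We next compare the derivative in $\theta$ with the derivative in $t$. Let $H_0$ be the solution of $LH_0=0$ with $H_0(\cdot,\frac T2)=1$.

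\begin{pro}
\label{pro_ratio}
We have $H_0\asymp1+u^2$ and $v_1\leq C(1+u^2)$ for $t\geq\frac T2$. The function $q(x,t)=u^2/v_1$ extends to a bounded, positive and continuous function on $\R^d\times[t_0,T]$.
\end{pro}
\begin{proof}
Choose $K$ such that $h=u_t+K\geq\frac12(1+u^2)$ for $t\geq t_0$. Then $Lh=-2Ku$. Let $H$ be $v_1$ or $H_0$. The quotient $W=H/h$ solves
\begin{equation}
\label{eq_W}
W_t-\Delta W=b\cdot\nabla W+\beta W,
\qquad
b=\frac{2\nabla h}h,\quad\beta=\frac{2Ku}h.
\end{equation}
Since $0\leq\beta\leq2K$, the maximum principle shows that $W$ is bounded. This gives the upper bounds. By \eqref{eq_vk} and the maximum principle, we also have $H_0\geq1$ and $H_0\geq cu^2$.

Lemma \ref{lem_basic} implies $\sqrt{T-t}\,\|b(t)\|_\infty\to0$ as $t\uparrow T$. For $t_1<t<T$, the Duhamel formula gives
\[
\|\nabla W(t)\|_\infty\leq C(t_1)+C\int_{t_1}^t(t-s)^{-\frac12}\|b(s)\|_\infty\|\nabla W(s)\|_\infty ds.
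\]
We note that $\int_{-\infty}^t(t-s)^{-\frac12}(T-s)^{-\frac34}ds=C(T-t)^{-\frac14}$. Taking $t_1$ close to $T$, we obtain $\|\nabla W(t)\|_\infty\leq C(T-t)^{-\frac14}$. The right hand side of the equation in \eqref{eq_W} is therefore $O((T-t)^{-\frac34})$. Hence $W(\cdot,t)$ converges uniformly as $t\uparrow T$.

The function $u^2/h$ extends continuously and positively to $t=T$. Indeed it tends to $1$ at $S\times\{T\}$, and interior estimates apply near the other points. For $H=v_1$ we have $q=(u^2/h)/W$. Lemma \ref{lem_FM} gives $q\leq C$, so $W$ stays positive up to $t=T$. The assertion on $q$ follows.
\end{proof}

\subsection{Estimates for higher derivatives in $\theta$}
We denote by $B(x,R)$ the closed ball of radius $R$ centered at $x$.
\begin{pro}
\label{pro_barrier}
Let $\eta\in(0,1)$ and $H=v_1+\eta H_0$. There exists $C_\eta$ such that, for all $x_0\in\R^d$, $R>0$, $k\geq1$ and $t\in[t_0,T)$,
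\[
v_k(x_0,t)\leq H(x_0,t)
\Bigl[(1+\eta)\int_{t_0}^t\max_{B(x_0,R)}H(\cdot,s)\,ds+C_\eta\Bigl(1+\frac k{R^2}\Bigr)\Bigr]^{k-1}.
\]
\end{pro}
\begin{proof}
In this proof, constants may depend on $\eta$, but not on $x_0,R,k$. By Lemma \ref{lem_basic} and Proposition \ref{pro_ratio},
\[
H\leq A(T-t)^{-2},
\qquad
|\mathbf b|\leq CH^{1/4},\quad\text{where }\mathbf b=2\nabla H/H.
\]
Fix a smooth function $\chi$ supported in $\{|y|<1\}$ with $\chi(0)=1$. For a small $\kappa\in(0,1)$, put
\begin{gather*}
D=T-t+\frac{\kappa R^2}k\chi\Bigl(\frac{x-x_0}R\Bigr)^2,\\
\Phi=\frac1{\theta_*(t_0)-\theta_*}+(1+\eta)\int_{t_0}^t\max_{B(x_0,R)}H(\cdot,s)\,ds+\frac AD.
\end{gather*}
Here $\theta_*(t_0)>\theta_*$ by (s1). We claim that
\begin{equation}
\label{eq_Phi}
\Phi_t-\Delta\Phi-\mathbf b\cdot\nabla\Phi-k\frac{|\nabla\Phi|^2}\Phi\geq H.
\end{equation}
Outside $B(x_0,R)$, the spatial derivatives of $\Phi$ vanish and $\Phi_t\geq A(T-t)^{-2}\geq H$. In $B(x_0,R)$, we have $\Phi_t\geq(1+\eta)H+AD^{-2}$. Since $|\nabla D|^2\leq C\kappa D/k$ and $|\Delta D|\leq C\kappa$, we get
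\begin{gather*}
|\Delta\Phi|+k\frac{|\nabla\Phi|^2}\Phi\leq C\kappa D^{-2},\\
|\mathbf b\cdot\nabla\Phi|\leq C\sqrt\kappa\,H^{1/4}D^{-3/2}\leq C\sqrt\kappa\,(H+D^{-2}).
\end{gather*}
Thus \eqref{eq_Phi} holds if $\kappa=\kappa(\eta)$ is small. For $2\leq j\leq k$, it follows that
\begin{align*}
L(H\Phi^{j-1})
&=(j-1)H\Phi^{j-2}\Bigl(\Phi_t-\Delta\Phi-\mathbf b\cdot\nabla\Phi-(j-2)\frac{|\nabla\Phi|^2}\Phi\Bigr)\\
&\geq(j-1)H^2\Phi^{j-2}.
\end{align*}
We now prove $v_j\leq H\Phi^{j-1}$ for $j\leq k$ by induction. It is clear for $j=1$. For every $j$, it holds at $t=t_0$ by \eqref{eq_rep}. If it holds for all smaller indices, then \eqref{eq_vk} gives $Lv_j\leq(j-1)H^2\Phi^{j-2}$, and the maximum principle completes the step. Finally, $A/D\leq Ak/(\kappa R^2)$ at $x=x_0$.
\end{proof}

\begin{lem}
\label{lem_local}
Let $\eta\in(0,1)$. For every sufficiently small $R_1>0$, there exists $C_1$ with the following properties for $t\in[T-R_1,T)$.
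\begin{enumerate}[\rm(i)]
\item If $a\in S$, $|x-a|\leq R_1$, $0<R\leq R_1$ and $k\geq1$, then
\[
v_k(x,t)\leq\frac{1+\eta}{q(a)}u(x,t)^2
\Bigl[\frac{1+\eta}{q(a)}\max_{B(x,R)}u(\cdot,t)+\frac{C_1k}{R^2}\Bigr]^{k-1}.
\]
\item If $\dist(x,S)\geq R_1$ and $1\leq k\leq d+1+\dist(x,S)^2$, then $v_k(x,t)\leq C_1^k$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Proposition \ref{pro_barrier} with $\eta'\ll\eta$. If $R_1$ is small, then in $B(a,2R_1)\times[T-R_1,T)$ we have, uniformly in $a\in S$,
\[
H\leq\frac{1+C\eta'}{q(a)}u^2,
\qquad
u^2\leq(1+\eta')u_t,
\]
where $C$ does not depend on $\eta'$. The locally Lipschitz function $\bar u(s)=\max_{B(x,R)}u(\cdot,s)$ therefore satisfies $\bar u^2\leq(1+\eta')\bar u'$ almost everywhere in $(T-R_1,T)$. Hence $\int_{T-R_1}^t\bar u^2ds\leq(1+\eta')\bar u(t)$. Since $H$ is bounded for $t_0\leq s\leq T-R_1$, we obtain (i).

For (ii), we take $R=\frac12\dist(x,S)$. Then $k/R^2$ is bounded. By Lemma \ref{lem_basic} (iii), $H$ is bounded on $B(x,R)\times[t_0,T)$, uniformly in $x$.
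\end{proof}

\subsection{Concentration of the representing measure}
We put
\[
r(x,t)=\frac{q(x,t)}{u(x,t)},\qquad
r(x)=\frac{q(x)}{U(x)},\qquad
N_x(\ep)=\sigma_{x,T}([\theta_*,\theta_*+\ep]).
\]
\begin{pro}
\label{pro_atom}
For any $\eta\in(0,1)$, there exists $\ep_1>0$ such that, for $\ep\in(0,\ep_1)$ and $x\in\Omega$,
\begin{enumerate}[\rm(i)]
\item $N_x(\ep)\geq(1-\eta)q(x)$ \ if $r(x)\leq(1-\eta)\ep$,
\item $N_x(\ep)\leq(1+\eta)q(x)$.
\end{enumerate}
\end{pro}
\begin{proof}
Consider points $(x,t)$ with $t_0\leq t<T$ and $u(x,t)\to\infty$. They approach $S\times\{T\}$. We apply Lemma \ref{lem_local} (i) with $k=2$ and $R=\Lambda u(x,t)^{-1/2}$. By (s2), $\max_{B(x,R)}u(\cdot,t)\sim u(x,t)$ for each fixed $\Lambda$. Letting $\Lambda\to\infty$ and then $\eta\to0$ in that lemma, we get
\begin{equation}
\label{eq_v2}
v_2\leq(1+o(1))\frac{v_1^2}u.
\end{equation}
By \eqref{eq_rep}, we can define a probability measure $\mu$ and a function $Y$ by
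\[
\mu(d\ell)=\frac{\theta_*\,\sigma_{x,t}(d\ell)}{u\,\ell(\ell-\theta_*)},
\qquad
Y=\frac1{\ell-\theta_*}+\frac1{\theta_*}.
\]
With $r=r(x,t)=u/v_1$, they satisfy
\[
\int rY\,d\mu=1,
\qquad
\int(rY)^2d\mu=\frac{uv_2}{v_1^2}+\frac r{\theta_*}.
\]
Since $r\to0$, \eqref{eq_v2} shows that the variance of $rY$ tends to $0$. Hence
\begin{equation}
\label{eq_conc}
\frac{\ell-\theta_*}{r(x,t)}\to1
\quad\text{in $\mu$-probability, uniformly as }u(x,t)\to\infty.
\end{equation}

We prove (i). Since $\sigma_{x,t}\geq q\,\frac{\ell-\theta_*}r\,\mu$, \eqref{eq_conc} implies
\[
\sigma_{x,t}\bigl([\theta_*,\theta_*+(1+\eta)r(x,t)]\bigr)\geq(1-\eta)q(x,t)
\]
if $u(x,t)$ is large. Let $x\in\Omega$ and $r(x)\leq(1-\eta)\ep$. Then $U(x)\geq c/\ep$, and $(1+\eta)r(x,t)\leq\ep$ for $t$ close to $T$. As $[\theta_*,\theta_*+\ep]$ is compact, (i) follows from the vague convergence $\sigma_{x,t}\to\sigma_{x,T}$.

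To prove (ii), we first show that
\begin{equation}
\label{eq_sub}
\ep\,u(x,T;\theta_*-\ep)\leq q(x)+o(1)
\qquad\text{uniformly on $\Omega$ as }\ep\to0.
\end{equation}
Put $Q=1+\sup q$. Fix $\Lambda\geq2Q$ and let $t_\ep=T-\ep/\Lambda$. Formula \eqref{eq_rep} at $(x,t_\ep)$ gives
\[
\ep\,u(x,t_\ep;\theta_*-\ep)\leq\ep\,u(x,t_\ep)\int\frac{\ell-\theta_*}{\ell-\theta_*+\ep}\,\mu(d\ell).
\]
If $u(x,t_\ep)\leq\ep^{-1/2}$, the right hand side is at most $\ep^{1/2}$. Otherwise \eqref{eq_conc} bounds the integral by $(1+o(1))r/\ep+o(1)$, and we have $\ep u(x,t_\ep)\leq C\Lambda$. In both cases,
\[
\ep\,u(x,t_\ep;\theta_*-\ep)\leq q(x,t_\ep)+o(1)
\qquad\text{uniformly on }\R^d.
\]
Comparison with the ODE $y'=y^2$ shows that $u(x,t;\theta_*-\ep)\leq2Q/\ep$ for $t\in[t_\ep,T]$. Therefore
\[
u(\cdot,T;\theta_*-\ep)\leq e^{2Q/\Lambda}e^{(T-t_\ep)\Delta}u(\cdot,t_\ep;\theta_*-\ep).
\]
Since $q$ is bounded and continuous and $\Lambda$ is arbitrarily large, we obtain \eqref{eq_sub}. Finally, for any $\Lambda>1$, \eqref{eq_rep} and \eqref{eq_sub} yield
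\[
N_x(\ep)\leq\frac{\theta_*+\ep}{\theta_*-\Lambda\ep}(1+\Lambda)\ep\,u(x,T;\theta_*-\Lambda\ep)
\leq\Bigl(1+\frac1\Lambda\Bigr)q(x)+o(1).
\]
This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm_2}}
\label{sec_5}
Put $\sigma=\int g(x)\sigma_{x,T}\,dx$. By Lemma \ref{lem_rep}, $\nu$ has the density $f(z)=\int e^{-\ell z}\sigma(d\ell)$. Since
\begin{equation}
\label{eq_mean}
\int\ell^{-2}\sigma(d\ell)=\int g\,e^{T\Delta}\varphi\,dx<\infty,
\end{equation}
$f$ is finite and completely monotone. Assertion (i) is contained in Lemma \ref{lem_basic} and Proposition \ref{pro_ratio}. To prove (ii), we compare
\[
N(\ep)=\int_{\R^d}g(x)N_x(\ep)dx
\qquad\text{and}\qquad
V(\ep)=\int_{\Omega\cap\{r\leq\ep\}}g(x)q(x)dx.
\]
By Lemma \ref{lem_basic} (i), the function $\min\{U^{-1/2},M^{-1/2}\}$ is Lipschitz, with a constant that tends to $0$ as $M\to\infty$. In particular $r(x)\leq C|x-a|^2$ near $a\in S$, so that
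\begin{equation}
\label{eq_V}
V(\ep)\geq c\ep^{d/2}\qquad\text{for small }\ep.
\end{equation}
\begin{itemize}
\item (claim) \ For any $\eta\in(0,1)$ and all small $\ep>0$,
\begin{equation}
\label{eq_weyl}
(1-\eta)V((1-\eta)\ep)\leq N(\ep)\leq(1+3\eta)V((1+5\eta)\ep).
\end{equation}
\end{itemize}
The lower bound follows from Proposition \ref{pro_atom} (i). For the upper bound, we fix $R_1$ as in Lemma \ref{lem_local}. We take it so small that $B(a,2R_1)\subset\Omega$ and $q\leq(1+\eta)q(a)$ on $B(a,2R_1)$ for all $a\in S$. Put
\[
E=\Omega\cap\{r\leq(1+4\eta)\ep\},
\qquad
E'=\Omega\cap\{r\leq(1+5\eta)\ep\}.
\]
Let $\Lambda>1$ be fixed. If $x\in E$ and $|y-x|\leq\Lambda\sqrt\ep$, the Lipschitz bound above and the continuity of $q$ give $\sqrt{r(y)}\leq\sqrt{r(x)}+o(\sqrt\ep)$. Hence, for small $\ep$,
\begin{equation}
\label{eq_nbd}
\{y;\ \dist(y,E)\leq\Lambda\sqrt\ep\}\subset E'.
\end{equation}
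We divide $\R^d$ into three regions.

\smallskip
\emph{Region 1: $x\in E'$.}
By Proposition \ref{pro_atom} (ii), its contribution to $N(\ep)$ is at most $(1+\eta)V((1+5\eta)\ep)$.

In the other two regions we use
\begin{equation}
\label{eq_cheb}
N_x(\ep)\leq\ep^{k+1}\liminf_{t\uparrow T}v_k(x,t),
\end{equation}
which follows from \eqref{eq_rep} and vague convergence.

\smallskip
\emph{Region 2: $x\notin E'$ and $|x-a|\leq R_1$ for some $a\in S$.}
Put $R=\dist(x,E)$. By \eqref{eq_nbd} and $S\subset E$, we have $\Lambda\sqrt\ep\leq R\leq R_1$. On $B(x,R)$ we have $r\geq(1+4\eta)\ep$. Therefore
\[
\frac{1+\eta}{q(a)}\max_{B(x,R)}U\leq\frac{(1+\eta)^2}{(1+4\eta)\ep}=:\frac{1-2\gamma}\ep,
\qquad\gamma>0.
\]
We choose $k=\lfloor\gamma R^2/(C_1\ep)\rfloor$, which is positive if $\Lambda$ is large. Lemma \ref{lem_local} (i) and \eqref{eq_cheb} give
\[
N_x(\ep)\leq C(1-\gamma)^{k-1}\leq Ce^{-cR^2/\ep},
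\]
where $c,C$ do not depend on $\Lambda,\ep,x$. By \eqref{eq_nbd}, $E'$ contains a ball of radius $\sqrt\ep$ on which $|x-y|\leq2R$. Hence
\[
N_x(\ep)\leq Ce^{-c\Lambda^2/2}\ep^{-d/2}\int_{E'}e^{-c|x-y|^2/(8\ep)}dy.
\]
Integrating in $x$, we see that this region contributes at most $Ce^{-c\Lambda^2/2}|E'|$. For large $\Lambda$, this is less than $\eta V((1+5\eta)\ep)$.

\smallskip
\emph{Region 3: $\dist(x,S)>R_1$.}
We take $k=d+\lceil\dist(x,S)^2\rceil$. Lemma \ref{lem_local} (ii) and \eqref{eq_cheb} give $N_x(\ep)\leq\ep(C_1\ep)^k$. The contribution is $O(\ep^{d+1})$, which is $o(V(\ep))$ by \eqref{eq_V}. The claim is proved.

\smallskip
By the Fubini theorem,
\begin{equation}
\label{eq_laplace}
e^{\theta_*z}f(z)=z\int_0^\infty e^{-\ep z}N(\ep)d\ep,
\qquad
I(z)=z\int_0^\infty e^{-\ep z}V(\ep)d\ep.
\end{equation}
Thus \eqref{eq_V} gives $I(z)\geq cz^{-d/2}$. The function $V$ is bounded, and $N(\ep)\leq C(1+\ep^2)$ by \eqref{eq_mean}. So the range of $\ep$ not covered by \eqref{eq_weyl} contributes exponentially small terms to \eqref{eq_laplace}. Since $\eta$ is arbitrary, \eqref{eq_weyl} implies \eqref{eq_main}. \qed

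\section{Proof of Theorem \ref{thm_3}}
\label{sec_6}
Let $\varphi$ be radially nonincreasing. Lemma \ref{lem_radial} applies (for $d\geq6$, see Appendix \ref{app_A}). It shows that $S=\{0\}$ and $r(x)\sim q_0|x|^2/(16|\log|x||)$ as $x\to0$. By \eqref{eq_weyl},
\begin{equation}
\label{eq_N}
N(\ep)\sim V(\ep)\sim\frac{g_0q_0}{\Gamma(\frac d2+1)}\Bigl(\frac{8\pi\ep|\log\ep|}{q_0}\Bigr)^{d/2}.
\end{equation}
Substituting this into \eqref{eq_laplace}, we obtain \eqref{eq_f}.

For $d=1$ and general $\varphi$, we use Lemma \ref{lem_HV} instead. The set $S$ is finite, and
\begin{equation}
\label{eq_N1}
N(\ep)\sim C(\ep|\log\ep|)^{1/2}
\qquad\text{or}\qquad
N(\ep)\sim C\ep^{1/m},
\end{equation}
where $m$ is the largest exponent that occurs on $S$. This gives the assertion on $f$ in (iii).

\subsection{The case $d\geq3$}
By \eqref{eq_f}, $\nu((z,\infty))\sim f(z)/\theta_*$. Hence Lemma \ref{lem_ID} proves \eqref{eq_jump}.

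Put $s=(\frac{4\log z}{q_0z})^{1/2}$, so that $f(z)\sim g_0q_0(2\pi s^2)^{d/2}e^{-\theta_*z}$. For fixed $\xi\in\R^d$, we have $zr(s\xi)\to\frac12|\xi|^2$. Proposition \ref{pro_atom} (i) therefore gives, for each $y\geq0$,
\[
\liminf_{z\to\infty}e^{\theta_*z}\nu_{s\xi}((z-y,\infty))\geq\theta_*^{-1}q_0\,e^{\theta_*y}e^{-|\xi|^2/2}.
\]
Let $\chi\geq0$ be bounded and continuous, and let $z>2A>0$. The Mecke formula for the Poisson process $(x_i,Z_i)$ gives
\begin{multline*}
\E\bigl[\chi(x^*/s);\ Z>z,\ Z-\max_iZ_i\leq A\bigr]\\
=\int g(x)\chi(x/s)\,\E\bigl[\nu_x((z-Z,\infty));\ Z\leq A\bigr]dx.
\end{multline*}
We divide by $\PP(Z>z)$ and use \eqref{eq_jump} and the Fatou lemma. The lower limit of the quotient is at least
\[
\frac{\E[e^{\theta_*Z};Z\leq A]}{\E e^{\theta_*Z}}\,(2\pi)^{-d/2}\int\chi(\xi)e^{-|\xi|^2/2}d\xi.
\]
Letting $A\to\infty$, we obtain the convergence in law. The choice $\chi\equiv1$ gives the tightness.

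\subsection{The case $d\leq2$}
Here \eqref{eq_N} or \eqref{eq_N1} holds. Thus $N$ is regularly varying at $0$ with an index $\alpha\in(0,1]$, and $N(\ep)/\ep\to\infty$. We write $\theta=\theta_*-\ep$, $b=\ell-\theta\geq\ep$ and $\Sigma^2=\Psi''(\theta)$. Integration by parts gives
\begin{equation}
\label{eq_der}
\begin{gathered}
\Psi'(\theta)=\int\frac{d\sigma}{b^2}\sim\Gamma(1+\alpha)\Gamma(2-\alpha)\frac{N(\ep)}{\ep^2},\\
\Sigma^2=2\int\frac{d\sigma}{b^3}\asymp\frac{N(\ep)}{\ep^3}.
\end{gathered}
\end{equation}
Hence $\theta_z$ exists for large $z$. We take $\theta=\theta_z$. Then $\ep\to0$ and $\ep\Sigma\to\infty$ as $z\to\infty$.

Let $d\PP_\theta=e^{\theta Z-\Psi(\theta)}d\PP$, and let $\phi$ be the characteristic function of $Z-z$ under $\PP_\theta$. We have
\[
\log\phi(\xi)=\int\Bigl(\frac1{b-i\xi}-\frac1b-\frac{i\xi}{b^2}\Bigr)d\sigma
=-\frac{\xi^2\Sigma^2}2+O\Bigl(\frac{|\xi|^3\Sigma^2}\ep\Bigr).
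\]
Therefore $\phi(\xi/\Sigma)\to e^{-\xi^2/2}$. Moreover
\[
|\phi(\xi)|=e^{-G(\xi)},
\qquad
G(\xi)=\int\frac{\xi^2\,d\sigma}{b(b^2+\xi^2)}.
\]
The function $G$ increases with $|\xi|$, and $G(\xi)\geq\frac14\xi^2\Sigma^2$ for $|\xi|\leq\ep$. We claim that, for every fixed $A$,
\begin{equation}
\label{eq_tail}
\Sigma\int_\ep^Ae^{-G(\xi)}d\xi\to0.
\end{equation}
If $d=1$, this follows from $G(\ep)\geq c\ep^{-1/2}$ and $\Sigma\leq C\ep^{-3/2}$. If $d=2$, we have $\Sigma\asymp\ep^{-1}|\log\ep|^{1/2}$ and $G(\ep)\geq2\gamma|\log\ep|$ for some $\gamma\in(0,\frac12)$. This disposes of the range $\xi\leq\ep^{1-\gamma}$. For larger $\xi$,
\[
G(\xi)\geq\frac12\int_{b\leq\ep^{1-\gamma}}\frac{d\sigma}b
\geq\frac12\int_{2\ep}^{\ep^{1-\gamma}}\frac{N(y-\ep)}{y^2}dy\geq c|\log\ep|^2.
\]
So \eqref{eq_tail} holds in both cases.

Let $\chi$ be integrable, with compactly supported Fourier transform. Fourier inversion and the estimates above give $\Sigma\,\E_\theta\chi(Z-z)\to(2\pi)^{-1/2}\int\chi$. As in the classical local limit theorem (Chapter 10 in \cite{Breiman}), the measures $\Sigma\,\PP_\theta(Z-z\in\cdot)$ thus converge vaguely to $(2\pi)^{-1/2}$ times the Lebesgue measure. They are uniformly bounded on unit intervals, because $\Sigma\int_{-1}^1|\phi|\leq C$. Hence
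\[
\PP(Z>z)=e^{\Psi(\theta)-\theta z}\,\E_\theta\bigl[e^{-\theta(Z-z)};Z>z\bigr]
\sim\frac{e^{\Psi(\theta)-\theta z}}{\theta_*\sqrt{2\pi}\,\Sigma}.
\]
This is \eqref{eq_saddle}, and the proof of (iii) is complete.

It remains to derive \eqref{eq_two}. By \eqref{eq_saddle}, its left hand side equals $\ep z+\Psi(\theta)+O(|\log\ep|)$. We use \eqref{eq_N} and \eqref{eq_der}.
\begin{itemize}
\item If $d=1$, then $z=\Psi'(\theta)\sim\pi g_0(2q_0|\log\ep|)^{1/2}\ep^{-3/2}$. Hence $\Psi(\theta)\sim2\ep z$ and $|\log\ep|\sim\frac23\log z$. This gives $3\ep z\sim(36\pi^2g_0^2q_0z\log z)^{1/3}$.
\item If $d=2$, then $z=\Psi'(\theta)\sim8\pi g_0|\log\ep|/\ep$. Hence $\Psi(\theta)\sim4\pi g_0|\log\ep|^2$, $|\log\ep|\sim\log z$ and $\ep z=O(\log z)$.
\end{itemize}
This completes the proof of Theorem \ref{thm_3}. Theorem \ref{thm_1} is the special case $\varphi={\bf1}_B$, $g\equiv1$. \qed

\appendix
\section{Convergence of rescaled solutions}
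\label{app_A}
In the appendices, we write $u=u(\cdot,\cdot;\theta_*)$ and $T_*=T_{\max}(\theta_*)\leq T$.

\begin{pro}
Under {\rm(b1)} or {\rm(b2)}, property {\rm(s2)} holds.
\end{pro}
\begin{proof}
Assume (b1). We apply Lemma \ref{lem_MZ} from time $T_*/2$. Since $u_t>0$ wherever $u$ is large, there exists $M_0$ such that
\[
u(x,s)\leq\max\{M_0,u(x,t)\}
\qquad\text{for }T_*/2\leq s\leq t<T_*.
\]
We first observe the following.
\begin{itemize}
\item[($*$)] If $w_j(\cdot,0)\leq4$ in $\{|y|<R\}$, then \eqref{eq_flat} holds in $\{|y|<R\}\times(-\infty,0]$.
\end{itemize}
Indeed, $w_j$ is then bounded in this cylinder. By Lemma \ref{lem_MZ}, any limit $w$ satisfies $\Delta w=0$ and $w_\tau=w^2$. Hence $2|\nabla w|^2=\Delta(w^2)=\Delta w_\tau=0$. Since $w(0,0)=1$, we get $w=1/(1-\tau)$.

Put $\omega=u(\cdot,t)^{-1/2}$ with $t\geq T_*/2$. We claim that, for any $\eta>0$,
\begin{equation}
\label{eq_lip}
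\omega(y)\geq\omega(x)-\eta|y-x|\qquad\text{for all }y\in\R^d,
\end{equation}
provided that $u(x,t)$ is large enough. Suppose that \eqref{eq_lip} fails at points $(x_j,t_j)$ with $u(x_j,t_j)\to\infty$. Let $y_j$ minimize $\omega(y)+\eta|y-x_j|$. Then $y_j\neq x_j$, $\omega(y_j)\to0$ and $|\nabla\omega(y_j)|=\eta$. Moreover $\omega(y)\geq\omega(y_j)-\eta|y-y_j|$ for all $y$. So ($*$) applies to the rescaling at $(y_j,t_j)$ with $R=\frac1{2\eta}$. It gives $\nabla\omega(y_j)\to0$, which is a contradiction. By \eqref{eq_lip}, the hypothesis of ($*$) holds for every $R$ and all large $j$. This proves (s2).

Assume (b2). Then $\theta_*(t)-\theta_*\geq c(T-t)$ for $t$ near $T$, and in particular $T_*=T$. By \eqref{eq_rep} and Lemma \ref{lem_FM},
\[
cu^2\leq v_1\leq\frac{Cu}{T-t}.
\]
Hence the functions $w=(T-t)u$ and $W=(T-t)^2v_1$ are bounded for $t$ near $T$, and $W\geq cw^2$. We regard them as functions of $y=x/\sqrt{T-t}$ and $\tau=-\log(T-t)$. Put $\mathcal A=\Delta_y-\frac y2\cdot\nabla_y$ and $\rho=e^{-|y|^2/4}$.

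For bounded $w$, the energy identity of Giga-Kohn \cite{GK} gives $\int^\infty\!\int w_\tau^2\rho\,dyd\tau<\infty$ in every dimension. So any sequence $\tau_j\to\infty$ has a subsequence along which $(w,W)(y,\tau+\tau_j)$ converges to a bounded pair $(\psi(y),W_\infty(y,\tau))$. It satisfies
\[
\mathcal A\psi-\psi+\psi^2=0,
\qquad
\pa_\tau W_\infty=\mathcal AW_\infty+2(\psi-1)W_\infty.
\]
Since $\mathcal A(\psi^2)+2(\psi-1)\psi^2=2|\nabla\psi|^2$, we obtain
\[
\frac d{d\tau}\int W_\infty\psi^2\rho\,dy=2\int W_\infty|\nabla\psi|^2\rho\,dy\geq2c\int\psi^2|\nabla\psi|^2\rho\,dy.
\]
The integral on the left is bounded for $\tau\in\R$, so $\psi$ is constant. As $w(0,\tau)=(T-t)\|u(t)\|_\infty\geq1$, we conclude that $\psi\equiv1$. This verifies the hypothesis of Lemma \ref{lem_radial}.

That lemma gives $1/u\sim T-t+p(x)^2$ near $(0,T)$, where $p(x)=\frac14|x|\,|\log|x||^{-1/2}$. If $M_j\to\infty$, then $x_j\to0$ by radial monotonicity. The Lipschitz constant of $p$ on small balls around $0$ tends to $0$. Hence $1/w_j\to1-\tau$ locally uniformly, and parabolic regularity gives (s2).
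\end{proof}

\section{The blowup time at the threshold}
\label{app_B}
The next lemma combines the Jensen inequality with ODE type behavior. This is the argument used for the continuity of the blowup time in Lemma C.1 of Harada \cite{Harada} (see also Proposition 3.8 in \cite{MZ}).

\begin{lem}
Property {\rm(s2)} implies {\rm(s1)}.
\end{lem}
\begin{proof}
Let $0<\theta<\theta_*$, $0<t<T_*$ and $0<s\leq T-t$. By the Jensen inequality, $y(t')=e^{(t+s-t')\Delta}u(\cdot,t';\theta)(x)$ satisfies $y'\geq y^2$ on $[t,t+s]$. Since it stays finite, $y(t)\leq1/s$. Letting $\theta\uparrow\theta_*$, we get
\[
e^{s\Delta}u(\cdot,t)\leq1/s.
\]
Suppose that $T_*<T$, and take $(x_j,t_j)$ as in (s2). For large $j$ we can choose $t=t_j$ and $s=2/M_j$. This gives $e^{2\Delta}w_j(\cdot,0)(0)\leq\frac12$. By \eqref{eq_flat} and the Fatou lemma, the lower limit of the left hand side is at least $1$. This is a contradiction.
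\end{proof}

\begin{lem}
\label{lem_generic}
For almost every $\theta_0$ with $T_{\max}(\theta_0)<\infty$, the time $T=T_{\max}(\theta_0)$ satisfies $\theta_*(T)=\theta_0$ and the inequality in {\rm(b2)}.
\end{lem}
\begin{proof}
By Lemma \ref{lem_FM}, $-\pa_\theta(1/u)\geq c$ for $0<\theta\leq\theta_0$ and $\frac T2\leq t<T$. Hence $u(x,t;\theta)\leq\frac1{c(\theta_0-\theta)}$ for these $t$, and $T_{\max}(\theta)>T$ for $\theta<\theta_0$. This shows that $\theta_*(T)=\theta_0$.

The monotone function $T_{\max}$ has a finite derivative at almost every point where it is finite. At such a point $\theta_0$, there exists $K>0$ with $T_{\max}(\theta_0+\delta)>T-K\delta$ for all small $\delta>0$. This means that $\theta_*(T-K\delta)>\theta_0+\delta$, which is the desired inequality.
\end{proof}

\end{document}
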